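\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{condition}[thm]{Condition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\o}{{\mathcal O}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\pic}{\operatorname{Pic}}
\newcommand{\picl}{\operatorname{Pic}^{\rm loc}}
\newcommand{\piclt}{\operatorname{Pic}^{\rm loc-\tau}}
\newcommand{\Picl}{\operatorname{\mathbf{Pic}}^{\rm loc}}
\newcommand{\Piclt}{\operatorname{\mathbf{Pic}}^{\rm loc-\tau}}
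\newcommand{\codim}{\operatorname{codim}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\tor}{\operatorname{Tor}}
\newcommand{\val}{\operatorname{Val}}

\begin{document}

\title{Local Picard groups and intersections in regular schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $(x,X)$ be a Noetherian local scheme with maximal ideal $\m$, completion $\hat X$ and punctured spectrum $U:=X\setminus\{x\}$. Its {\it local Picard group} is $\picl(x,X):=\pic(U)$. For a finite morphism $\pi:Y\to X$ put $y:=\pi^{-1}(x)$. We write $\picl(y,Y)$ for the product of the local Picard groups at the points of $y$, and $r^X_Y:\picl(x,X)\to\picl(y,Y)$ for the pull-back.

\begin{ques}
How large must $\pi(Y)$ be for $r^X_Y$ to detect, up to torsion, the discrete invariants of a line bundle?
\end{ques}

The most studied case is that of a Cartier divisor $Y\subset X$. Grothendieck proved that $r^X_Y$ is injective if $\depth_xX\geq4$ \cite[XI.3.16]{sga2}. For $S_2$ schemes of dimension $\geq4$, depth $3$ is enough. This was conjectured in \cite{k-gl} and proved in increasing generality in \cite{k-gl,bdj,kol}; a version for all rings with a dualizing complex is \cite[Tag 0F2B]{stacks}. For excellent normal $X$ of characteristic $p$ and dimension $\geq 4$, the kernel is torsion in any depth \cite{bdj}.

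In general the kernel can be positive dimensional. To make sense of this, consider the following assumption.
$$
X \mbox{ is a $k$-scheme, }\ [k(x):k]<\infty,\ \ \depth_xX\geq2,\ \ \dim_kH^2_x(X,\o_X)<\infty.
\eqno{(*)}
$$
Under $(*)$, Boutot \cite{bou} constructed the {\it local Picard scheme} $\Picl(x,X)$, a group scheme locally of finite type over $k$. Let $\Piclt(x,X)$ be the union of those connected components that have finite order in the component group. The result closest to ours is due to Koll\'ar.

\begin{thm}[{\cite[Thm.4]{kol}}]\label{kol.thm}
Let $X$ and $Y$ be essentially of finite type over a field, $S_2$ and of pure dimension $\geq3$. If $\pi(Y)$ contains the support of a complete intersection $x\in Z\subset X$ of dimension $\geq3$, then $(r^X_Y)^{-1}\Piclt(y,Y)=\Piclt(x,X)$.
\end{thm}

We extend this to all Noetherian local schemes and replace $S_2$ by a topological condition that cannot be weakened. Most importantly, in place of a complete intersection we allow the preimage of an {\em arbitrary} closed subset of a regular local scheme.

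Boutot's scheme is not available in this generality, so we use a numerical definition. It agrees with the previous one by Theorem \ref{crit.thm}.

\begin{defn}
A line bundle on a proper $X$-scheme is {\it numerically trivial} if it has degree $0$ on every curve lying over $x$. Let $\piclt(x,X)$ be the group of those $L\in\picl(x,X)$ such that a positive power of $L$ extends to a numerically trivial line bundle on the blow-up of some $\m$-primary ideal.
\end{defn}

\begin{condition}\label{cond}
For every point $c\in\hat X$ with $1$-dimensional closure, the punctured spectrum of the Henselization of $\o_{c,\hat X}$ is nonempty and connected.
\end{condition}

By \cite{har} this holds if $\hat X$ has depth $\geq2$ at all such points. So it holds if $X$ is excellent, $S_2$ and of pure dimension $\geq3$. By \cite[VIII.2.3]{sga2} it also follows from $(*)$.

\begin{thm}\label{main.thm}
Let $(x,X)$ be a Noetherian local scheme that satisfies Condition \ref{cond}. Let $g:X\to S$ be a local morphism to a regular local scheme and $T\subset S$ an irreducible closed subset. Assume that every irreducible component of $\hat X$ has dimension $\geq\codim_ST+3$.

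If $\pi:Y\to X$ is finite and $\pi(Y)\supset g^{-1}(T)$, then
$$
(r^X_Y)^{-1}\piclt(y,Y)=\piclt(x,X).
$$
\end{thm}

\begin{rem}
Complete intersections arise when $S$ is a localization of $\A^r_\z$ and $T$ is the zero section. Already this case extends Theorem \ref{kol.thm} to mixed characteristic, and to complex analytic germs, as hoped for in \cite[12]{kol}. In general $S$ may be ramified and no equations or depth conditions are imposed on $T$; see Example \ref{new.exmp}.

The assumptions are sharp. The number $3$ cannot be lowered and $S$ cannot be singular. Nor is it enough to bound the cohomological dimension of $g^{-1}(T)$ (Example \ref{segre.exmp}). For complete $X$, Condition \ref{cond} is necessary (Example \ref{cond.exmp}).
\end{rem}

The next result identifies $\piclt$. It gives the numerical criterion asked for in \cite[Question 13]{kol}. For normal schemes that have a resolution, such a comparison goes back to \cite{bou}.

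\begin{thm}\label{crit.thm}
Assume that $X$ is complete, satisfies Condition \ref{cond} and has algebraically closed residue field $k$. Let $\ell\neq\operatorname{char}k$ be a prime. For $L\in\picl(x,X)$ the following are equivalent.
\begin{enumerate}
\item $L\in\piclt(x,X)$.
\item A positive power of $L$ is divisible in $\picl(x,X)$ by every power of $\ell$.
\end{enumerate}
If $(*)$ holds, these are also equivalent to
\begin{enumerate}\setcounter{enumi}{2}
\item $L\in\Piclt(x,X)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{main.cor}
Let $g$, $T$ and $\pi$ be as in Theorem \ref{main.thm}.
\begin{enumerate}
\item If $(*)$ holds at $x$ and at the points of $y$, then $(r^X_Y)^{-1}\Piclt(y,Y)=\Piclt(x,X)$.
\item If $k(x)$ is finite, then the kernel of $r^X_Y$ is torsion.
\end{enumerate}
\end{cor}

Part (1) contains Theorem \ref{kol.thm}. We do not address the finer conjectures of \cite{kol}, which predict that certain kernels are linear or unipotent algebraic groups.

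\section{Outline of the proofs}

Theorem \ref{main.thm} is proved in four steps.

\begin{itemize}
\item A Hodge index argument on a regular alteration treats Cartier divisors (Section \ref{hodge.sec}). It takes the place of the reduction to finite fields in \cite{kol}. The global prototype is \cite[p.305]{kle}, and line bundles are normalized by vertical divisors as in arithmetic Hodge index theorems \cite{yz}.
\item Section \ref{ci.sec} treats a locus $W$ cut out by several equations. Two features are essential later. The line bundle has to be defined only near $W\setminus\{x\}$, and one extra equation is allowed if a Koszul class vanishes. The latter rests on a semidefinite quadratic form; a related form for $3$-dimensional hypersurfaces appears in \cite{dk}.
\item General $T$ is handled by reduction to the diagonal, as in \cite{ser,fh} (Section \ref{reg.sec}). If $S$ is ramified, the diagonal has one equation too many. We then use a change of rings sequence, following an idea of Hochster \cite{hoc}. Popescu's theorem, used also in \cite{bdj}, reduces us to schemes of finite type.
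\item These steps give a numerically trivial extension on some proper cover of $\hat X$. In Section \ref{desc.sec} we descend it to a blow-up. Only this step uses Condition \ref{cond}.
\end{itemize}

\section{Definitions}

\begin{defn}
Let $x\in B\subset X$ be a closed subset and $L$ a line bundle on $X\setminus B$. We say that $L$ is {\it weakly trivial} on $X$ if there is a proper surjection $p:V\to X$ such that a positive power of $p^*L$ extends to a numerically trivial line bundle on $V$.
\end{defn}

This is a variant of the numerically $\q$-Cartier divisors of \cite{bffu}. By Chow's lemma we may take $p$ projective. Weak triviality is preserved by pull-back along local morphisms. It can be checked on irreducible components and after a finite surjection.

Every $L$ extends to a line bundle on a blow-up with center in $B$: blow up the first Fitting ideal of a coherent extension \cite[5.4]{rg}.

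\begin{say}[Models]\label{models}
A {\it model} over $X$ is an integral scheme $V$ with a projective morphism $p:V\to X$ such that $p(V)\neq\{x\}$. Cycles lying over $x$ are called {\it vertical}, and so are Cartier divisors that are trivial outside $p^{-1}(x)$. The other integral subschemes are {\it horizontal}.

If $\m\o_V$ is invertible, we write it as $\o_V(H)$. The divisor $H$ is vertical and base point free. If $V$ is also normal, then $H=-\sum m_iE_i$, where the $E_i$ are the irreducible components of $p^{-1}(x)$ and $m_i>0$. A model is {\it good} if it is regular and $\m\o_V$ is invertible.

We write $\q$-line bundles additively and denote numerical equivalence by $\equiv$. A $\q$-line bundle on a model is {\it numerically vertical} if, on some alteration, it is numerically equivalent to a vertical $\q$-Cartier divisor. We use the following observation.

\smallskip
(\ref{models}.1) Let $W\subset X$ be closed, $L\in\pic(W\setminus\{x\})$ weakly trivial on $W$, and $V$ a model over $W$. Then every extension of $p^*L$ to $V$ is numerically vertical.
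\smallskip

Indeed, some alteration of $V$ maps to the cover of $W$ on which $L$ has a numerically trivial extension. There the two extensions differ by a vertical divisor.
\end{say}

\begin{say}[Generic members]\label{generic}
Let $N$ be a line bundle on a model $V$, generated by sections $s_1,\dots,s_r$. Let $X(t)$ be the spectrum of the localization of $\o_X[t_1,\dots,t_r]$ at $\m\o_X[t_1,\dots,t_r]$. The {\it generic member} of $|N|$ is the Cartier divisor
$$
V^N:=\bigl(\textstyle\sum t_is_i=0\bigr)\subset V\times_XX(t).
$$
The projection $V^N\to V$ is a localization of a vector bundle. So the preimage of an integral subscheme is integral or empty, and regularity is preserved.

In particular, if $V$ is good then $V^N$ is empty or a good model over $X(t)$, and its vertical prime divisors are the nonempty $E_i^N$. If $V$ is generically finite over its image, so is $V^N$. The base change $X(t)\to X$ does not affect vertical divisors, intersection numbers or numerical triviality, and we omit it from the notation.
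\end{say}

\section{Examples}

\begin{exmp}\label{new.exmp}
Take an $a\times b$ matrix with entries in $\m$ and let $Z\subset X$ be the locus where its rank is $\leq\rho$. Theorem \ref{main.thm} applies to $Z$ if the components of $\hat X$ have dimension $\geq(a-\rho)(b-\rho)+3$.

Next let $X$ be normal and excellent, and $g:X\to S$ a finite surjection onto a regular local scheme of dimension $n$. Then {\em every} $3$-dimensional $T\subset S$ is allowed. For instance, let $T\subset\A^n_{\mathbb C}$ be the cone over an abelian surface. Then $H^{n-2}_T(S,\o_S)\neq0$ by \cite{ogu}, so $g^{-1}(T)$ is not a set-theoretic complete intersection.
\end{exmp}

\begin{exmp}\label{segre.exmp}
Let $X\subset\A^9$ be the cone over $\p^2\times\p^2$, localized at the vertex, and $Z\subset X$ the cone over the diagonal. Thus $\dim X=5$ and $\dim Z=3$. The line bundle $\o(1,-1)$ is twice a generator of $\Picl(x,X)\cong\z$, but it is trivial on $Z\setminus\{x\}$.

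Here $Z=X\cap T$, where $T\subset\A^9$ is the space of symmetric matrices. Since $\codim T=\dim X-2$, the number $3$ cannot be lowered. Taking $S=X$ and $T=Z$ shows that $S$ has to be regular.

Finally, $X$ is a quotient of $\A^6$ by ${\mathbb G}_m$, and the preimage of $Z$ is the Cohen--Macaulay locus of $2\times3$ matrices of rank $\leq1$. In characteristic $p$ it follows from \cite[III.4.1]{ps} that $H^i_Z(X,\o_X)=0$ for $i>2=\dim X-3$. So this vanishing is not a sufficient hypothesis.
\end{exmp}

\begin{exmp}\label{cond.exmp}
Let $X$ be complete, with all components of dimension $\geq3$, and suppose that Condition \ref{cond} fails at $c$. We show that Theorem \ref{main.thm} fails for $T=S$ and the normalization $Y=\bar X$.

Let $X^h_c$ be the Henselization at $c$ and write $X^h_c\setminus\{c\}=\Omega_1\amalg\Omega_2$. Choose $h\in\m$ with $h(c)\neq0$. Glue the trivial line bundles on $U\setminus\{c\}$ and on $X^h_c$, with generators $e$ and $\epsilon$, by $e=h\epsilon$ on $\Omega_1$ and $e=\epsilon$ on $\Omega_2$. We get $L\in\pic(U)$. The connected components of $\bar X\times_XX^h_c$ are irreducible, so $e$ extends to a generator of $\pi^*L$.

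Suppose that $L^m$ has a numerically trivial extension $M$ on a blow-up. By Lemma \ref{max.lem}, $e^m$ generates the pull-back of $M$ to the normalization. Both $h\epsilon$ and $\epsilon$ occur as values of $e$ at points over $c$. So $(h\epsilon)^m$ and $\epsilon^m$ both generate $M$ along the normalization of the curve $\overline{\{c\}}$. This is impossible since $h\in\m$.
\end{exmp}

\section{A local Hodge index theorem}\label{hodge.sec}

In Sections \ref{hodge.sec} and \ref{ci.sec}, $X$ is essentially of finite type over a complete DVR. By de Jong's theorem \cite[4.1, 6.5]{dj}, every model has an alteration that is a good model and on which a given nonzero ideal is invertible.

We use intersection theory as in \cite[20.1]{ful}. For a $j$-dimensional integral subscheme $\Sigma$ of a model, $(M_1\cdots M_j\cdot\Sigma)$ is defined if $\Sigma$ or one of the $M_i$ is vertical. It depends only on the numerical classes of the remaining factors.

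The global Hodge index theorem is needed in the following form \cite[XIII.7]{sga6}. Let $F$ be an integral projective scheme of dimension $j\geq2$ over a field and $A$ an ample class. If $(M\cdot A^{j-1})=0$ then $(M^2\cdot A^{j-2})\leq0$, with equality only if $M\equiv0$.

\begin{lem}\label{neg.lem}
Let $V$ be a model of dimension $n\geq2$ and $\Delta$ a vertical $\q$-Cartier divisor.
\begin{enumerate}
\item If $N_1,\dots,N_{n-2}$ are nef, then $(\Delta^2\cdot N_1\cdots N_{n-2})\leq0$.
\item If $V$ is regular, $\dim p(V)\geq2$, $A$ is very ample and $\Delta\neq0$, then $(\Delta^2\cdot A^{n-2})<0$.
\end{enumerate}
\end{lem}

Proof. For (1) we may assume that $V$ is good. Write $\Delta=\sum\delta_im_iE_i$ and $c_{ij}:=m_im_j(E_i\cdot E_j\cdot N_1\cdots N_{n-2})$. Then $c_{ij}\geq0$ for $i\neq j$, and $\sum_jc_{ij}\leq0$ because $H$ is nef. Hence
$$
\textstyle\sum_{i,j}c_{ij}\delta_i\delta_j=\sum_i\delta_i^2\sum_jc_{ij}-\sum_{i<j}c_{ij}(\delta_i-\delta_j)^2\leq0.
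$$
For (2), cut by $n-2$ generic members of $|A|$. We get a regular surface, generically finite over its image, on which $\Delta$ is nonzero. Exceptional curves on such a surface have a negative definite intersection form \cite[10.1]{k-sing}. \qed

\begin{lem}\label{hodge.lem}
Let $V$ be a good model of dimension $n\geq3$ with $\dim p(V)\geq2$. Let $A$ be very ample and $M$ a $\q$-line bundle.
\begin{enumerate}
\item There is a vertical $\Delta$ such that $M^\circ:=M+\Delta$ satisfies $((M^\circ)^2\cdot A^{n-3}\cdot E_i)\leq0$ for every $i$, with equality only if $M^\circ|_{E_i}\equiv0$.
\item If $(M\cdot H\cdot A^{n-3}\cdot E_i)=0$ for every $i$, then $(M^2\cdot H\cdot A^{n-3})\geq0$. Equality implies that $M^\circ\equiv0$.
\end{enumerate}
\end{lem}

Proof. By (\ref{neg.lem}.2) we can solve the linear equations $(M^\circ\cdot A^{n-2}\cdot E_i)=0$ for $\Delta$. The Hodge index theorem on $E_i$ gives (1). In the situation of (2), (\ref{neg.lem}.1) gives
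$$
(M^2\cdot H\cdot A^{n-3})\geq((M+\Delta)^2\cdot H\cdot A^{n-3})=-\textstyle\sum m_i((M^\circ)^2\cdot A^{n-3}\cdot E_i).
$$
Now apply (1). \qed

\begin{prop}\label{div.prop}
Let $V$ be a good model of dimension $n\geq4$ that is generically finite over $p(V)$. Let $A$ be very ample, $f\in\m$ nonzero on $V$, and $M$ a $\q$-line bundle. Assume the following.
\begin{enumerate}
\item $M$ is numerically vertical on every horizontal component of $(f=0)$.
\item If $P\subset V$ is a prime divisor with $\dim p(P)=1$ and $F$ is the generic fiber of $P\to p(P)$, then $(M\cdot A^{n-3}\cdot F)=0$.
\end{enumerate}
Then $M$ is numerically equivalent to a vertical $\q$-divisor on $V$.
\end{prop}

Proof. We are free to add vertical divisors to $M$. For a divisor $P$ on $V$ put
$$
q(P):=(M^2\cdot H\cdot A^{n-4}\cdot P).
$$
Apply (\ref{hodge.lem}.1) to the generic member $V^H$. We may then assume that $q(E_i)\leq0$ for every $i$, with equality only if $M\equiv0$ on $E_i^H$. If $P$ is a horizontal component of $(f=0)$, then $q(P)\leq0$ by assumption (1) and (\ref{neg.lem}.1).

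The divisor $(f=0)$ is principal, so $q$ vanishes on it. It is effective and contains every $E_i$. Hence $M\equiv0$ on $V^H$, and so
$$
(M\cdot H\cdot M_1\cdots M_j\cdot\Sigma)=0
\eqno{(\ref{div.prop}.3)}
$$
for all $M_1,\dots,M_j$ and every vertical cycle $\Sigma$ of dimension $j+2$.

We claim that $q(P)\geq0$ for every prime divisor $P$. If $P$ is vertical, this is (\ref{div.prop}.3).

If $p(P)$ is a curve, the normalization of $P$ is flat over that of $p(P)$, and $-H$ is the pull-back of a nonzero effective divisor on the latter. So $q(P)$ is a negative multiple of $(M^2\cdot A^{n-4}\cdot F)$. This last number is $\leq0$ by assumption (2) and the Hodge index theorem.

If $\dim p(P)\geq2$, cut $P$ by $n-4$ generic members of $|A|$ and take a good alteration $P'$ of the result. Then $\dim P'=3$ and $\dim p(P')\geq2$. By (\ref{div.prop}.3) and the projection formula, $(M\cdot H\cdot E')=0$ for every vertical prime divisor $E'\subset P'$. So (\ref{hodge.lem}.2) on $P'$ gives $q(P)\geq0$, proving the claim.

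Since $p$ is generically finite and $X$ is affine, $-A$ is linearly equivalent to an effective divisor $\Gamma$. Thus
$$
(M^2\cdot H\cdot A^{n-3})=-q(\Gamma)\leq0.
$$
By (\ref{div.prop}.3) we can apply (\ref{hodge.lem}.2) on $V$, and it shows that $M^\circ\equiv0$. \qed

\section{Complete intersections}\label{ci.sec}

\begin{thm}\label{ci.thm}
Let $(x,X)$ be essentially of finite type over a complete DVR and of pure dimension $n$. Let $f_1,\dots,f_r\in\m$ with $r\geq1$, and put $W:=(f_1=\cdots=f_r=0)$. Let $B\subset X$ be closed with $B\cap W=\{x\}$, and let $L\in\pic(X\setminus B)$ be weakly trivial on $W$. Assume one of the following.
\begin{enumerate}
\item $r\leq n-3$.
\item $r=n-2$ and $\dim B<r$. Moreover, there is a projective morphism $X^\flat\to X$ that is an isomorphism over $X\setminus B$, such that $X^\flat$ has pure dimension $n$, $L$ extends to a line bundle $M^\flat$ on $X^\flat$, and the Koszul homology satisfies
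$$
\textstyle\sum_i(-1)^i\bigl[H_i(f_1,\dots,f_r;\o_{X^\flat})\bigr]=0
$$
in the Grothendieck group of coherent sheaves on $W^\flat:=X^\flat\times_XW$.
\end{enumerate}
Then $L$ is weakly trivial on $X$.
\end{thm}

Proof. In case (1) put $X^\flat:=X$. There is nothing to prove for components of $X$ that lie in $W$.

\medskip
{\it Step 1} (Cutting down). Take an irreducible component of $X^\flat$ that does not map into $W$. Let $V$ be a good alteration of it on which $(f_1,\dots,f_r)\o_V=\o_V(-G)=:N$ is invertible. Adjoin an $r\times r$ matrix of variables $t_{ji}$ as in (\ref{generic}) and put $h_j:=\sum_it_{ji}f_i$.

Set $V_0:=V$ and let $V_{j+1}\subset V_j$ be the generic member of $|N|$ given by $h_{j+1}$. Each $V_j$ is empty or a good model of dimension $n-j$, and on $V_j$ we have
$$
(h_{j+1}=0)=G|_{V_j}+V_{j+1}.
$$
The matrix $(t_{ji})$ is invertible, so $V_r=\emptyset$.

\medskip
{\it Step 2} (Going back up). Suppose that $V$ does not lie over $B$. Then it is generically finite over a component of $X$. Fix a very ample $A$ on $V$. We claim that $p^*L$ has an extension to a $\q$-line bundle $M$ on $V$ such that
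$$
(M\cdot A^{\dim F-1}\cdot F)=0
\eqno{(\ref{ci.thm}.3)}
$$
whenever $F$ is the generic fiber of $P\to p(P)$ for a horizontal prime divisor $P$ lying over $B$.

Start with any extension. The generic points of these $P$ map to finitely many points $b\in B$, and $\dim\o_{b,X}\geq2$ because $\dim B\leq r$. Treat the points $b$ in order of decreasing dimension. By (\ref{neg.lem}.2) over $\spec\o_{b,X}$, we can add a combination of the divisors belonging to $b$ so that (\ref{ci.thm}.3) holds for them. This does not change $M$ over the points treated earlier. The claim follows.

Next we check that $M$ satisfies (\ref{div.prop}.2) on each $V_j$. Let $P'\subset V_j$ be a prime divisor whose image is a curve. If $P'$ does not lie over $B$, then $M$ is trivial on its generic fiber. Otherwise, since $V_j\to V$ is flat, $P'$ is the preimage of a horizontal prime divisor $P\subset V$ lying over $B$. Away from $W$, the scheme $V_j$ is the base change of $V$ to $(h_1=\cdots=h_j=0)$. So the generic fibers of $P'$ and $P$ differ by a field extension, and (\ref{ci.thm}.3) applies.

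By (\ref{models}.1), $M$ is numerically vertical on the horizontal components of $G|_{V_j}$. So Proposition \ref{div.prop}, with $f=h_{j+1}$, gives the following.

\smallskip
(\ref{ci.thm}.4) Assume that $n-j\geq4$, and that $V_{j+1}$ is empty or $M$ is numerically vertical on it. Then $M|_{V_j}$ is numerically equivalent to a vertical divisor.
\smallskip

If this conclusion holds for $j=0$, then subtracting that divisor from $M$ shows that $L$ is weakly trivial on $p(V)$. In case (1) we finish by descending induction from $V_r=\emptyset$. In case (2) it remains to prove the conclusion of (\ref{ci.thm}.4) for $V_{r-1}$, which is empty or $3$-dimensional.

\medskip
{\it Step 3} (A quadratic invariant). Assume (2). Let $\Sigma$ be an integral surface that is projective over $W^\flat$. If $\Sigma$ is vertical, put $\sigma(\Sigma):=((M^\flat)^2\cdot\Sigma)$. Otherwise (\ref{models}.1) gives an alteration $\Sigma'\to\Sigma$ on which $M^\flat\equiv\Delta$ with $\Delta$ vertical. Then put
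$$
\sigma(\Sigma):=(\Delta^2\cdot\Sigma')/\deg(\Sigma'/\Sigma).
$$
This number is $\leq0$ by (\ref{neg.lem}.1). It is independent of the choices, since $\Delta\equiv\Delta'$ implies $\Delta^2=\Delta\cdot\Delta'=\Delta'^2$. It is $0$ if the image of $\Sigma$ in $W^\flat$ has dimension $\leq1$, so $\sigma$ is compatible with push-forward to $W^\flat$.

Moreover, $\sigma$ vanishes on the divisor of a rational function on an integral $3$-fold $\Xi\subset W^\flat$. This is clear if $\Xi$ is vertical. Otherwise replace $\Xi$ by an alteration on which $M^\flat\equiv\Delta$. Then $\sigma(\Sigma)=(\Delta\cdot M^\flat\cdot\Sigma)$ for every surface $\Sigma\subset\Xi$, and this vanishes on principal divisors. Thus $\sigma$ is a homomorphism $CH_2(W^\flat)\to\q$.

Let $0^!$ be the refined Gysin map for the zero locus of $(f_1,\dots,f_r)$. The Riemann--Roch transformation $\tau$ sends the Koszul class in (2) to $0^!\tau(\o_{X^\flat})$ \cite[18.3, 18.3.12, 20.1]{ful}. The $2$-dimensional part of this is $0^![X^\flat]$. Hence
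$$
\sigma\bigl(0^![X^\flat]\bigr)=0.
\eqno{(\ref{ci.thm}.5)}
$$

\medskip
{\it Step 4} (Semidefiniteness). Components of $X^\flat$ that map into $W$ contribute $0$ to $0^![X^\flat]$. So the left side of (\ref{ci.thm}.5) is a combination, with positive coefficients, of the numbers $\sigma(0^![V])$ for the models $V$ of Step 1. By the excess intersection formula \cite[6.3]{ful}, $0^![V]=N^{r-1}\cdot[G]$. This class is represented by the principal divisor $D:=(h_r=0)$ on $V_{r-1}$.

No positive dimensional subset of $B$ lies in $W$, and $\dim B<r$. Therefore
$$
B\cap(h_1=\cdots=h_{r-1}=0)=\{x\}.
\eqno{(\ref{ci.thm}.6)}
$$
In particular $V_{r-1}=\emptyset$ if $V$ lies over $B$. So a nonempty $V_{r-1}$ is generically finite over its image.

If we add a vertical divisor $\Delta$ to $M^\flat|_{V_{r-1}}$, then $\sigma(D)$ changes by $(\Delta\cdot(2M^\flat+\Delta)\cdot D)=0$. So we may compute $\sigma(D)$ with the class $(M^\flat)^\circ$ of (\ref{hodge.lem}.1). Then every component of $D$ contributes a number $\leq0$, and all vertical prime divisors occur in $D$. Thus $\sigma(D)\leq0$, with equality only if $(M^\flat)^\circ\equiv0$ on $V_{r-1}$.

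By (\ref{ci.thm}.5), equality holds for every $V$. Finally, $M-M^\flat$ is a divisor lying over $B$, and its restriction to $V_{r-1}$ is vertical by (\ref{ci.thm}.6). So $M|_{V_{r-1}}$ is numerically equivalent to a vertical divisor. \qed

\section{Intersections in regular schemes}\label{reg.sec}

Let $\Lambda$ be a complete DVR with uniformizer $\varpi$ and residue field $k$.

\begin{prop}\label{diag.prop}
Let $R$ be the local ring of a smooth $\Lambda$-scheme at a $k$-point $x$ of its special fiber. Let $S:=(\phi=0)\subset\spec R$, where $\phi\in\m_R\setminus\m_R^2$. Let $X,T\subset S$ be integral closed subschemes with $\dim X=n$ and $\codim_ST\leq n-3$. Let $B\subset X$ be closed, with $\dim B\leq n-4$ and $B\cap T=\{x\}$.

If $L\in\pic(X\setminus B)$ is weakly trivial on $X\cap T$, then it is weakly trivial on $X$.
\end{prop}

Proof. Put $d:=\dim S$, which is also the relative dimension of $R$ over $\Lambda$. After shrinking $T$ we may assume that $\dim T=d-n+3$.

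Let $Q$ be the localization of $R\otimes_\Lambda R$ at $(x,x)$. The kernel of the multiplication map $Q\to R$ is generated by a regular sequence $f_1,\dots,f_d$. Let $\mathcal X\subset\spec Q$ be the localization of $X\times_\Lambda T$, and let $\mathcal B$ and $\mathcal L$ be the pull-backs of $B$ and $L$. On $\mathcal X$, the $f_i$ cut out $W\cong X\cap T$. The set $\mathcal B\cap W$ is the closed point, and
$$
\dim\mathcal B\leq\dim B+\dim T<d.
$$

We claim that $\mathcal L$ is weakly trivial on $\mathcal X$. If $\varpi$ vanishes on both $X$ and $T$, then $\mathcal X$ has pure dimension $d+3$ and (\ref{ci.thm}.1) applies.

Otherwise one of $X,T$ is flat over $\Lambda$, and $\mathcal X$ has pure dimension $d+2$. Let $X^\flat\to X$ be a blow-up with center in $B$ to which $L$ extends. It is flat over $\Lambda$ if $X$ is. So $\mathcal X^\flat:=X^\flat\times_X\mathcal X$ has pure dimension $d+2$, and
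$$
H_i(f_1,\dots,f_d;\o_{\mathcal X^\flat})=\tor_i^R(\o_{X^\flat},\o_T).
$$
These sheaves sit in the change of rings sequence
$$
\cdots\to\tor^S_{i-1}\to\tor^R_i\to\tor^S_i\to\tor^S_{i-2}\to\tor^R_{i-1}\to\cdots
$$
of coherent sheaves on $X^\flat\times_ST$. As $S$ is regular, $\tor^S_i=0$ for $i>d$. Hence $\sum(-1)^i[\tor_i^R]=0$, and (\ref{ci.thm}.2) proves the claim.

Restricting to $X\times_\Lambda\{x\}\subset\mathcal X$, we see that $L$ is weakly trivial on $X\cap(\varpi=0)$. Choose $u_1,\dots,u_{n-4}\in\m$ whose common zero set on $B$ is $\{x\}$. Now apply (\ref{ci.thm}.1) to $X$ and the $n-3$ functions $\varpi,u_1,\dots,u_{n-4}$. \qed

\begin{thm}\label{weak.thm}
Let $(x,X)$ be a complete, integral local scheme of dimension $n$. Let $g:X\to S$ be a local morphism to a regular local scheme and $T\subset S$ an irreducible closed subset of codimension $\leq n-3$. If $L\in\pic(U)$ is weakly trivial on $g^{-1}(T)$, then it is weakly trivial on $X$.
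\end{thm}

Proof. If $n=3$ then $T=S$, so assume that $n\geq4$. By \cite[1.1]{afh}, $g$ is the composite of a closed embedding $X\to S'$ and a flat local morphism $S'\to S$ with regular closed fiber, where $S'$ is complete. Then $S'$ is regular, and the components of the preimage of $T$ have the same codimension as $T$. So we may assume that $S$ is complete and $X\subset S$.

By Cohen's theorem, $S=(\phi=0)\subset\spec\hat R_0$. Here $R_0$ is the localization of $\Lambda[z_1,\dots,z_d]$ at $\m_0:=(\varpi,z_1,\dots,z_d)$, the ring $\Lambda$ is a complete DVR, and $\phi\notin\m_0^2\hat R_0$. (In equal characteristic take $\Lambda=k[[\varpi]]$ and $\phi=\varpi$.)

Popescu's theorem \cite{pop} says that a regular homomorphism of Noetherian rings is a filtered colimit of smooth ones. So $\hat R_0$ is a filtered colimit of local, essentially smooth $R_0$-algebras $R$ with residue field $k$. By \cite[IV.8]{ega}, for a suitable $R$ the following data come from $R$ by base change.
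\begin{enumerate}
\item The function $\phi$, giving a regular scheme $S_R\subset\spec R$, and closed subschemes $X_R,T_R\subset S_R$.
\item A line bundle $L_R$ on $X_R\setminus(\m_0=0)$.
\item A proper surjection onto $X_R\cap T_R$, and a line bundle on its source that extends a power of $L_R$.
\item A function $s$, not identically zero on $X$, such that $X_R$ is cut out in $S_R\setminus(s=0)$ by $\codim_SX$ equations. Similarly for $T$.
\end{enumerate}
For (4) we use that $X$ and $T$ are complete intersections in $S$ at their generic points. The closed fiber in (3) does not change under $R\to\hat R_0$. So the line bundle in (3) is numerically trivial, and $L_R$ is weakly trivial on $X_R\cap T_R$.

Put $e:=\dim R/\m_0R$; then $\dim S_R=d+e$. Let $X_1$ be an irreducible component of $X_R$ that contains the image of $X$. By (4), $\dim X_1\geq n+e$. Likewise $T_R$ has a component of codimension $\leq n-3$ in $S_R$. Cut it by $e$ functions that generate the maximal ideal of $R/\m_0R$, and let $T_1$ be a component of the result. Set $B:=X_1\cap(\m_0=0)$. Then $B\cap T_1$ is the closed point,
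$$
\codim_{S_R}T_1\leq n-3+e\leq\dim X_1-3\quad\mbox{and}\quad\dim B\leq e\leq\dim X_1-4.
$$
By Proposition \ref{diag.prop}, $L_R$ is weakly trivial on $X_1$. Pull back along $X\to X_1$. \qed

\section{Descent to a blow-up}\label{desc.sec}

\begin{thm}\label{desc.thm}
Assume that $(x,X)$ satisfies Condition \ref{cond}. If $L\in\picl(x,X)$ is weakly trivial on $\hat X$, then $L\in\piclt(x,X)$.
\end{thm}

In the next two lemmas $X$ is complete.

\begin{lem}\label{max.lem}
Let $V$ be a normal model on which $\m$ is invertible, and $\Theta$ a numerically trivial, vertical Cartier divisor. Then $\Theta$ is a rational multiple of $H$. If $\dim p(V)\geq2$ then $\Theta=0$.
\end{lem}

Proof. Let $\lambda$ be the smallest number such that $\Theta':=\Theta-\lambda H$ is effective. After changing the sign of $\Theta$ if necessary, $\lambda\geq0$, so $-\Theta'$ is nef. Some $E_i$ is not in the support of $\Theta'$, and $p^{-1}(x)$ is connected. If $\Theta'\neq0$, some vertical curve meets this support without being contained in it. Then $\Theta'$ has positive degree on that curve, a contradiction.

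Finally, $V$ surjects onto the blow-up of $x$ in $p(V)$. So $H\not\equiv0$ if $\dim p(V)\geq2$. \qed

\begin{say}[Model functions]
For a proper $X$-scheme $V$, let $\val(V)$ be the set of real valuations $w$ on the residue fields of points of $V$ over $U$, such that $w\geq0$ on $\o_X$ and $w(\m)=1$. Such a $w$ has a center on $V$, so $w(\Delta)$ is defined for a vertical Cartier divisor $\Delta$. A proper surjection induces a surjection on $\val$.

As in non-Archimedean geometry, a {\it model function} on $\val(X)$ is a function $v\mapsto(v(\fa)-v(\fb))/\nu$, where $\fa,\fb$ are $\m$-primary ideals and $\nu\geq1$ is an integer. These functions form a $\q$-vector space.
\end{say}

\begin{lem}\label{model.lem}
Let $V\to X$ be a surjective disjoint union of models and $\Delta$ a vertical Cartier divisor on $V$. Assume that $w(\Delta)=\varphi(w|_X)$ for a function $\varphi$ on $\val(X)$ and all $w\in\val(V)$. Then $\varphi$ is a model function.
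\end{lem}

Proof. We use Noetherian induction. We may assume that $X$ is reduced and $\dim X>0$.

Let $X_1$ be an irreducible component of $X$. Choose an integral closed subscheme of $V$ that is generically finite and surjective over $X_1$, of degree $\nu$. By \cite[5.2.2]{rg}, its strict transform is finite and flat over some blow-up $X_2$ of $X_1$. The norm of $\Delta$ is a vertical Cartier divisor $\Delta_2$ on $X_2$. The norm of a function is the product of its values on a geometric fiber, counted with multiplicity. So $w(\Delta_2)=\nu\varphi(w|_X)$ for $w\in\val(X_2)$.

Twisting by a high power of $\o_{X_2}(1)$ and clearing denominators, we find nonzero ideals $\fa,\fb\subset\o_{X_1}$ with $\fa\o_{X_2}=\fb\o_{X_2}(-\Delta_2)$. Lift them to $\o_X$. Multiply both by an element of $\m$ that vanishes on the other components but not on $X_1$. Then
$$
v(\fa)=v(\fb)+\nu\varphi(v)\quad\mbox{for all }v\in\val(X),
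\eqno{(\ref{model.lem}.1)}
$$
where the value $\infty$ is allowed, and $C:=(\fb=0)$ is a proper closed subset of $X$.

By induction, $\varphi|_{\val(C)}$ is a model function. It extends to a model function on $\val(X)$, since $\m$-primary ideals lift. Subtract this extension, clear denominators and blow up $V$ accordingly. We still have (\ref{model.lem}.1), with new $\fa,\fb$ and the same $C$. Now in addition $\varphi=0$ on $\val(C)$.

We claim that there is a $j_0$ such that
$$
v(\fb)\geq j_0\quad\Rightarrow\quad\varphi(v)=0.
\eqno{(\ref{model.lem}.2)}
$$
We may assume that $\m\o_V$ is invertible. Cover $V$ by finitely many affine open sets $\spec R$ such that $\m R=(h)$ and $\Delta$ has an equation $u\in R[1/h]^*$. Let $w$ be a discrete valuation on a residue field of $(R/\fb R)[1/h]$ that is $\geq0$ on $R$. Then $w(u)=0$. This is clear if $w(h)=0$, and otherwise it holds because $\varphi$ vanishes on $\val(C)$. So $u$ is integral over $R/\fb R$. That is, $h^{j_0}\Psi(u)\in\fb R$ for some $j_0$ and some monic polynomial $\Psi$ over $R$.

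If $w\in\val(V)$ has its center in $\spec R$ and $w(\fb)\geq j_0$, then $w(\Psi(u))\geq0$ and hence $w(u)\geq0$. The same argument applies to $u^{-1}$, proving (\ref{model.lem}.2).

The function $\varphi$ is bounded, say $|\nu\varphi|\leq j_1$. For $j:=j_0+j_1$ we have
$$
\nu\varphi(v)=v(\fa+\m^j)-v(\fb+\m^j).
$$
Indeed, if $v(\fb)\geq j_0$ then $v(\fa)=v(\fb)$ and both sides vanish. Otherwise $v(\fa),v(\fb)\leq j$, and the formula is (\ref{model.lem}.1). \qed

\begin{say}[Proof of Theorem \ref{desc.thm}]
Let $L_0$ be an extension of $L$ to the blow-up $X_0$ of an $\m$-primary ideal. We look for a vertical $\q$-Cartier divisor $\Delta'$ on a further such blow-up with $L_0+\Delta'\equiv0$. The $\m$-primary ideals of $X$ and $\hat X$ are the same, so we may assume that $X$ is complete.

After replacing $L$ by a power, it has a numerically trivial extension $M$ on a proper surjective $V\to X_0$. We may assume that $V$ is a disjoint union of models, each dominating a component of $X$. Write $M=L_0+\Delta$ with $\Delta$ vertical. We claim that $w(\Delta)$ depends only on $w|_X$.

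Let $\Sigma\subset V\times_{X_0}V$ be a horizontal integral subscheme, and let $\Theta$ be the difference of the two pull-backs of $\Delta$ to $\Sigma$. Then $\Theta\equiv0$. Lemma \ref{max.lem}, applied to the normalized blow-up of $\m\o_\Sigma$, shows that
$$
w(\Theta)=0\ \mbox{ for all }w\in\val(\Sigma),\ \mbox{ provided that }\dim p(\Sigma)\geq2.
\eqno{(\ref{desc.thm}.1)}
$$
Two elements of $\val(V)$ with the same restriction to $X$ come from one element of $\val(V\times_{X_0}V)$. So the claim holds over those points of $U$ whose closure has dimension $\geq2$.

Now let $c\in U$ have $1$-dimensional closure. The normalization of this closure is the spectrum of a DVR, so exactly one element of $\val(X)$ lives on $k(c)$. On the closure of an irreducible component of the fiber $V_c$ we have $L_0\equiv0$, and hence $\Delta\equiv0$. By Lemma \ref{max.lem}, $w(\Delta)$ is constant there. So it has a constant value $\lambda_\alpha$ on each connected component $V_{c,\alpha}$ of $V_c$.

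Over the Henselization $X^h_c$, the scheme $V$ splits into connected components $V_\alpha\supset V_{c,\alpha}$. Their images are closed, cover $X^h_c$, and are all larger than $\{c\}$. By Condition \ref{cond}, any two indices are joined by a chain of pairs $(\alpha,\beta)$ such that $V_\alpha\times_{X^h_c}V_\beta$ has a point not lying over $c$. The closure of such a point meets $V_{c,\alpha}\times V_{c,\beta}$, by properness. So there is a $\Sigma$ with $\dim p(\Sigma)\geq2$ that meets $V_{c,\alpha}\times V_{c,\beta}$. Now (\ref{desc.thm}.1) gives $\lambda_\alpha=\lambda_\beta$, and the claim follows.

By Lemma \ref{model.lem}, $w(\Delta)$ is given by a model function. This function comes from a vertical $\q$-Cartier divisor $\Delta'$ on the blow-up $X'$ of an $\m$-primary ideal, and we may assume that $X'$ dominates $X_0$. The normalizations of the horizontal components of $V\times_{X_0}X'$ cover $X'$. On them $\Delta$ and $\Delta'$ have the same order along every vertical prime divisor. So $L_0+\Delta'$ pulls back to $M$, and it is numerically trivial. \qed
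\end{say}

\begin{say}[Proof of Theorem \ref{main.thm}]
The inclusion $\supset$ follows by pulling back the blow-up and the extension. Conversely, let $r^X_YL\in\piclt(y,Y)$. Then $L$ is weakly trivial on the image of $Y\times_X\hat X$ in $\hat X$, hence on the preimage of $T$. By Theorem \ref{weak.thm} it is weakly trivial on each irreducible component of $\hat X$. Now apply Theorem \ref{desc.thm}. \qed
\end{say}

\section{Comparison with the local Picard scheme}

\begin{say}\label{thick}
Let $X$ be complete, $X'$ the blow-up of an $\m$-primary ideal $\fa$, and $X'_j\subset X'$ the subscheme defined by $\fa^j$. The kernel of $\o_{X'_{j+1}}\to\o_{X'_j}$ is $\o_{X'_1}(j)$. By Serre vanishing, its $H^1$ and $H^2$ vanish for $j\geq j_0$. So line bundles and their isomorphisms lift from $X'_{j_0}$ to all $X'_j$. Grothendieck's existence theorem then gives $\pic(X')\cong\pic(X'_{j_0})$.

We also use that a numerically trivial line bundle on a proper scheme over a field has a positive power in the identity component of the Picard scheme \cite[XIII.4.6]{sga6}.
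\end{say}

\begin{say}[Proof of Theorem \ref{crit.thm}]
(1) $\Rightarrow$ (2). Let $M$ be a numerically trivial extension of a power of $L$ to a blow-up $X'$, with closed fiber $E$. We may assume that $M|_E\in\pic^\circ(E)$, which is an $\ell$-divisible group. The Kummer sequence and proper base change give
$$
\pic(X')/\ell^j\hookrightarrow H^2(X',\mu_{\ell^j})\cong H^2(E,\mu_{\ell^j}).
$$
So $M$ is divisible by $\ell^j$ for every $j$. Restrict to $U$.

(2) $\Rightarrow$ (1). First let $Z\subset X$ be integral with $0<\dim Z\leq3$. By \cite[1.1]{cp} there is a proper birational $\tilde Z\to Z$ with $\tilde Z$ regular. Let $\Gamma$ be the quotient of $\pic(\tilde Z)$ by the numerically trivial line bundles and the vertical divisors. It is finitely generated, by the theorem of the base for the closed fiber \cite[XIII.5.1]{sga6}. Extending line bundles to $\tilde Z$ defines a homomorphism $\pic(U)\to\Gamma$. By (2) the image of $L$ is torsion, so $L$ is weakly trivial on $Z$.

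A component of $X$ of dimension $n>3$ contains a $3$-dimensional subset cut out by $n-3$ equations. So Theorem \ref{weak.thm} shows that $L$ is weakly trivial on every component of $X$. Theorem \ref{desc.thm} gives (1).

(3) $\Rightarrow$ (2). The $k$-points of $\Picl(x,X)$ form the group $\picl(x,X)$ \cite[Chap.II]{bou}, and those of its identity component form an $\ell$-divisible group.

(1) $\Rightarrow$ (3). Take $X'$ and $M$ as above and use the notation of (\ref{thick}). A power of $M|_{X'_{j_0}}$ is joined to the trivial bundle by a chain of families, parametrized by connected affine $k$-schemes $C$ of finite type. By the vanishing in (\ref{thick}), each family lifts to all $X'_j\times C$. So it comes from a line bundle on $X'\times_X\spec(\o_X\hat\otimes_k\o_C)$.

Restrict this line bundle to the complement of $(\m=0)$. By \cite[Thm.3]{elk}, a vector bundle on this complement is pulled back from the corresponding open subset of the Henselization of $X\times C$ along $\{x\}\times C$. So we get a morphism $C\to\Picl(x,X)$. Since $\pic(X')\cong\pic(X'_{j_0})$, these morphisms form a chain from $\o_U$ to a power of $L$. \qed
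\end{say}

\begin{say}[Proof of Corollary \ref{main.cor}]
Both sides of (1) are unions of connected components, so it is enough to compare their $\bar k$-points. The local Picard scheme is compatible with completion and field extension \cite[Chap.II]{bou}. So we may replace $\o_X$ by a local factor of $\hat\o_X\hat\otimes_k\bar k$. This preserves $(*)$. It also preserves the dimensions of the components, since each component of $\hat X$ is finite and torsion free over a power series ring. Now apply Theorems \ref{main.thm} and \ref{crit.thm}.

For (2), it is enough to show that $\piclt(x,X)$ is torsion. Let $M$ be numerically trivial on a blow-up $X'$. It is torsion on the reduced closed fiber, since an algebraic group has finitely many points over a finite field. So it is torsion on $X'_{j_0}$. By (\ref{thick}), some power $M^m$ is trivial on $X'\times_X\hat X$. A generating section is congruent modulo $\m$ to a section defined on $X'$, and the latter generates $M^m$. \qed
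\end{say}

\section{Open problems}

\subsection*{Finite projective dimension}
Theorem \ref{main.thm} parallels Serre's intersection theorem in regular rings. The intersection theorem of \cite{ps} suggests the following variant, which our method does not reach.

\begin{ques}
Does Theorem \ref{main.thm} hold with $g^{-1}(T)$ replaced by the support of a nonzero finite $\o_X$-module of projective dimension $\leq\dim X-3$, for equidimensional $\hat X$?
\end{ques}

\subsection*{Cohomological dimension}
The vanishing in Example \ref{segre.exmp} is special to positive characteristic.

\begin{ques}
Let $X$ be a complete, normal local $\q$-scheme and $Z\subset X$ a closed subset with $H^i_Z(X,\o_X)=0$ for $i>\dim X-3$. Is $(r^X_Z)^{-1}\piclt(x,Z)=\piclt(x,X)$?
\end{ques}

\end{document}
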